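\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\Nb}{\NN_\bot}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\dM}{\dot{\mathbb{M}}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PCF}{\mathbf{PCF}}
\newcommand{\IF}{\mathbf{if}\ }
\newcommand{\THEN}{\ \mathbf{then}\ }
\newcommand{\ELSE}{\ \mathbf{else}\ }
\newcommand{\pif}{\mathbf{pif}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\case}[2]{\mathbf{case}\ #1\ \mathbf{of}\ (#2)}
\newcommand{\sem}[1]{[\![#1]\!]}
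\newcommand{\cut}{{\upharpoonright}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\ap}{\vartriangleleft}

\begin{document}

\title[Relational Definition of Fully Abstract Models]
{Relational Definition and Domain Theoretic Properties
of Universal Fully Abstract Models for $\PCF$ and $\PCF^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sazonov's fully abstract models for PCF and PCF+ consist of the functionals
definable from a numerical oracle. They are not directed complete, and they
were defined level by level in terms of computational strategies. We define
them type by type, with no strategies, terms or quotients: a function space
consists of all set-theoretic functions preserving certain logical relations
whose coordinates are ranked by countable ordinals. The construction works for
every finite first order extension of PCF, and the same relations characterise
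definability from an oracle in Scott's model at all types. For PCF and PCF+ the
relations needed are listed explicitly. All countable ordinals are necessary:
bounding the ranks gives a strictly decreasing $\omega_1$-sequence of fully
abstract models, which starts with Milner's model and has Sazonov's as its
intersection. Finally, the model of an extension is continuous in the ordinary
sense exactly when some added function is not stable, and it is then also
$\omega$-algebraic and bounded complete. This applies to PCF+.
\end{abstract}
\maketitle

\section{Introduction}

The continuous model $\bD$ of the language $\PCF$ \cite{Scott,Plo77} contains
functionals which the language cannot define, even with an arbitrary numerical
function as an oracle. There are two reasons. First, some finite elements, such
as parallel disjunction, are not definable, and this destroys full abstraction.
Second, a limit of definable elements need not be definable. For $\PCF^+$, the
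extension by the parallel conditional, only the second reason remains; the
parallel existential quantifier is the standard example \cite{Plo77}. Milner's
fully abstract dcpo model for $\PCF$ \cite{Mil} removes the first defect, but
Normann \cite{N06} showed that it retains the second. Normann and Sazonov
\cite{NS} found an example at level~2, and the list of the types at which this
happens was completed in \cite{N18}.

We are concerned with the fully abstract models $\bQ$ for $\PCF$ and $\bW$ for
$\PCF^+$ which have neither defect. They are \emph{universal}: each element is
definable from an oracle. The model $\bQ$ is the extensional collapse of the
game models \cite{AJM,HO,Nic}. Sazonov \cite{Saz07} defined both models by
induction on levels, admitting a functional when it is computed by a system of
strategies. Such a system is interpreted by a least fixed point, simultaneously
at all types up to the given level. He obtained full abstraction, universality,
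and ``natural'' versions of continuity, $\omega$-algebraicity and bounded
completeness, based on pointwise least upper bounds (lubs).

Descriptions of definability which do not mention computations come from
logical relations \cite{Plo80}. Sieber \cite{Sie} determined the relations of
finite arity preserved by the first order constants of $\PCF$ and used them to
describe the lubs of definable elements at level~2. O'Hearn and Riecke
\cite{OR} obtained Milner's model at all types from the Kripke relations of
Jung and Tiuryn \cite{JT}; see also \cite{dL}, and \cite{MMS} for a sheaf
theoretic call-by-value version. These constructions give definability of the
\emph{finite} elements. They handle recursion by requiring closure under limits
of chains, and a relation closed in this way cannot exclude Normann's
functional.

Our goal is to obtain the universal models themselves from relations. We rank
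the coordinates of a relation by countable ordinals and allow a passage to the
limit at one rank only when the lower ranks stay fixed. This is still enough
for recursion at all types. For $\PCF$ extended by any finite set of monotonic
first order functions we prove the following.
\begin{enumerate}[(1)]
\item The universal fully abstract model at a type $\sigma\to\tau$ consists of
\emph{all} functions from the type $\sigma$ to the type $\tau$ which preserve
the ranked relations. Even monotonicity need not be required. In $\bD$ and in
Milner's model, the invariant elements are exactly those definable from an
oracle (Theorem~\ref{th:main}).
\item For $\PCF$ it suffices to use Sieber's conditions with one of the two
sets replaced by a filter. For definability in $\PCF^+$, conditions of order
and of compatibility on countably many coordinates suffice
(Theorems~\ref{th:sieber} and~\ref{th:plus}).
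\item Each new countable ordinal excludes a new functional, already at level~2
(Theorem~\ref{th:strict}). So the range of the ranks is optimal.
\item The word ``natural'' can be removed from all the domain theoretic
properties above if, and only if, one of the added functions is not stable
(Theorem~\ref{th:dom}).
\end{enumerate}
The second half of (2) is an extensional answer to the question of Longley and
Plotkin \cite{LP} about a definability result for $\PCF^+$, which was answered
in \cite{Saz07} by means of strategies. For pure $\PCF$ the failure of the
ordinary properties in (4) is due to Normann and Sazonov \cite{NS}. For $\bW$,
(4) refutes Hypotheses~2.8~(1)--(4) of \cite{Saz07}, which were proposed there
for both models, and it confirms Hypothesis~2.8~(5).

Three ideas are borrowed. Induction on ordinal ranks resembles transfinite
step-indexing \cite{BBS}. The use of assignments as coordinates, with a fresh
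variable at each function type, follows \cite{JT,OR,dL}. The passage from
approximations of all countable orders to a single infinite term is the usual
argument on ranks of trees from descriptive set theory \cite{Kec}. Our
relations are infinite, so there is no conflict with Loader's undecidability
theorem \cite{Loa}.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes the framework. Section~\ref{sec:ranked}
introduces ranked relations and the inductive definition, and shows that
definable elements are invariant. The converse is proved in
Section~\ref{sec:complete}. Sections~\ref{sec:explicit}, \ref{sec:strict}
and~\ref{sec:dom} are devoted to (2), (3) and (4), respectively.
Section~\ref{sec:concl} lists some remaining questions.

\section{Domains, Types and Terms}\label{sec:prelim}

\subsection{Basic Definitions}

Types are built by $\to$ from one basic type $\iota$, interpreted by the flat
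domain $\Nb$, with $\true=1$ and $\false=0$. Two elements of $\Nb$
\emph{conflict} if they are different numbers. Otherwise they are
\emph{compatible}, written $a\uparrow b$.

Fix a finite set $\Sigma$ of monotonic functions $\Nb^r\to\Nb$, of any arities,
and let $\PCF^\Sigma$ be $\PCF$ with constants for them. The \emph{basic
functions} are successor, predecessor, strict equality, the conditional and the
members of $\Sigma$. For $\PCF^+$ we take $\Sigma=\{\pif\}$, where
$\pif(c,a,b)$ is $a$ if $c=\true$ or $a=b$, is $b$ if $c=\false$, and is $\bot$
otherwise. We write $(a;e)$ for $e$ if $a\in\NN$, and for $\bot$ if $a=\bot$.

A \emph{finite term} is a typed $\lambda$-term, taken up to renaming of bound
variables, over the numerals, the basic functions and a constant $\Omega$ of
each type denoting $\bot$. We write $p\preceq q$ if $q$ results from $p$ by
replacing some occurrences of $\Omega$ by terms, capture of variables being
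allowed. A \emph{chain} is a sequence $p_0\preceq p_1\preceq\cdots$ of closed
finite terms.

As in \cite{Saz07}, $x$ is the \emph{natural lub} of a set $X$ of functionals
if $x\bar a=\bigsqcup_{y\in X}y\bar a$ whenever $x\bar a$ has the type $\iota$.
\emph{Natural continuity} means that application preserves natural lubs of
directed sets.

\begin{defi}
A \emph{model} is a monotonic, order extensional, naturally continuous
$\lambda$-model $E=\{E_\sigma\}$ with $E_\iota=\Nb$, which contains the basic
functions and in which the values of each chain have a natural lub. These lubs
are called \emph{definable} elements. The values of closed finite terms are
called \emph{named} elements.
\end{defi}

We say \emph{finite} for ``naturally finite'': an element is finite if,
whenever it lies below the natural lub of a directed set, it lies below a
member of that set. The following hold in each model
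\cite[Section~2.3 and Lemma~2.11]{Saz07}.
\begin{enumerate}[(F1)]
\item There are countably many finite elements, and each element is the natural
lub of an increasing sequence of them.
\item For each finite $a\in E_{\sigma\to\tau}$ all values $ae$ are finite, and
there is a finite set $S_a$ of finite elements such that $a\sq f$ iff
$ae\sq fe$ for all $e\in S_a$.
\end{enumerate}
Suppose that $q_0\preceq q_1\preceq\cdots$ are finite terms whose free
variables are assigned definable elements. Then their values have a definable
natural lub: substitute in $q_k$ the $k$-th terms of the chains for these
elements. Thus definable elements are closed under application, and also under
infinite nested expressions.

\subsection{The Universal Models}

Scott's $\bD$ is a model. So is Milner's fully abstract model $\dM$ for
$\PCF^\Sigma$. Its domains are bounded complete algebraic dcpos, its directed
lubs are natural, and all its finite elements are named \cite{Mil}. For
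$\Sigma=\{\pif\}$ we have $\dM=\bD$ \cite{Plo77}. Let $\bM$ consist of the
definable elements of $\dM$. It contains all finite elements, so it is order
extensional and its directed natural lubs are lubs in $\dM$. Hence $\bM$ is a
fully abstract model.

In $\bD$, $\dM$ and $\bM$ our word ``definable'' means \emph{definable in
$\PCF^\Sigma$ from a function of the type $\iota\to\iota$}. Indeed, such
functions and the fixed point operators are lubs of chains. Conversely, a chain
with the members of $\Sigma$ abstracted has as its limit an infinite term,
which is a sequential strategy. By the universality theorem
(\cite{Saz76}; see also \cite[Section~7.1]{LN}), the value in $\bD$ of any
sequential strategy is $\PCF$-definable from a function of the type
$\iota\to\iota$. The resulting definition is correct in $\dM$ and $\bM$ too,
since their elements are determined by named arguments, and closed finite terms
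of the type $\iota$ have the same values in all models.

In particular, $\bM$ is $\bQ$ for $\Sigma=\emptyset$ and is $\bW$ for
$\Sigma=\{\pif\}$ \cite[Theorem~2.15]{Saz07}.

\section{Ranked Relations}\label{sec:ranked}

\subsection{Main Definition}

Let $I$ be a set of \emph{indices} with a \emph{rank function}
$\rho:I\to\gamma$, where $\gamma\ge1$ is a countable ordinal called the
\emph{height}. Families $x=(x_i)_{i\in I}$ are ordered and applied to one
another coordinatewise. For a countable ordinal $\alpha$, the \emph{cut}
$x\cut\alpha$ agrees with $x$ at the indices of rank $<\alpha$ and is $\bot$ at
the others.

\begin{defi}
A set $R\subseteq\Nb^I$ is a \emph{ranked relation} if the following hold.
\begin{enumerate}[(R1)]
\item $R$ contains the constant families and is closed under the basic
functions.
\item If $x\in R$ then $x\cut\alpha\in R$ for all $\alpha$.
\item If $\delta$ is a limit ordinal and $x\cut\alpha\in R$ for all
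$\alpha<\delta$ then $x\cut\delta\in R$.
\item If $x$ is the lub of a sequence $x^0\sq x^1\sq\cdots$ of members of $R$,
and $x^k\cut\alpha=x\cut\alpha$ for all $k$, then $x\cut(\alpha+1)\in R$.
\end{enumerate}
\end{defi}

For the height $1$, (R2)--(R4) amount to the usual closure under increasing
sequences. In any model $E$ we extend $R$ to all types in the standard way:
\[
R_\iota=R,\qquad
R_{\sigma\to\tau}=\{f\in E_{\sigma\to\tau}^I\mid fa\in R_\tau
\text{ for all }a\in R_\sigma\}.
\]
The members of $R_\sigma$ are \emph{related} families. An element is
\emph{invariant} under $R$ if its constant family is related. A function, not
necessarily in the model, \emph{preserves} $R$ if it takes related families to
related families.

\subsection{The Main Inductive Definition}

\begin{defi}\label{def:H}
Let $\bH_\iota=\Nb$. Given $\bH_\sigma$ and $\bH_\tau$, with the relations
$R_\sigma$ and $R_\tau$ for each ranked $R$, let
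\[
\bH_{\sigma\to\tau}=\{f:\bH_\sigma\to\bH_\tau\mid
f\text{ preserves every ranked relation}\},
\]
and define $R_{\sigma\to\tau}$ on this set by the formula above.
\end{defi}

\begin{thm}\label{th:main}\hfill
\begin{enumerate}[\rm(a)]
\item $\bH\cong\bM$. In particular, $\bH$ is $\bQ$ for $\PCF$ and is $\bW$ for
$\PCF^+$.
\item In any model $E$, a function
$F:E_{\sigma_1}\times\cdots\times E_{\sigma_r}\to\Nb$ is given by a definable
element if, and only if, it preserves every ranked relation.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:complete}.

\medskip\noindent{\bf Comment.}
Definition~\ref{def:H} refers only to the two immediate subtypes. It also comes
from a category, which the construction in \cite{Saz07} lacked. Take as objects
the sets $X$ equipped, for each ranked $R$, with a subset of $X^I$ containing
the constant families (let $I$ range over the subsets of one sufficiently large
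set). Take as arrows the functions preserving these subsets. This category is
cartesian closed, the exponential being the set of all arrows with the
relations given by the formula above, and $\bH$ is its hierarchy of types over
$\Nb$.

\subsection{Definable Elements are Invariant}

\begin{lem}\label{lem:sound}
Let $R$ be a ranked relation and $E$ a model.
\begin{enumerate}[\rm(a)]
\item Every definable element is invariant under $R$.
\item If $x,y^0,y^1,\ldots\in R$ then $R$ contains the family
$z=\case{x}{d\Rightarrow y^d}$, where $z_i=y^d_i$ if $x_i=d\in\NN$, and
$z_i=\bot$ if $x_i=\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
A family $f$ is related iff $f\bar a\in R$ for all related $\bar a$, and
$(f\cut\alpha)\bar a=(f\bar a)\cut\alpha$. So each $R_\sigma$ contains $\bot$
and satisfies (R2)--(R4), with natural lubs in (R4). By (R1) and the usual
induction on terms, a finite term has a related family of values whenever its
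free variables do.

(a) Let $P$ be the possibly infinite term which is the limit of a chain
$(p_k)$. For a position $\pi$ in $P$, let $\bar z_\pi$ list the variables bound
above $\pi$. For large $k$, the term $p_k$ has a subterm $p_k|\pi$ at this
position. Let $c_\pi$ be the natural lub of the values of the chain
$\lambda\bar z_\pi.(p_k|\pi)$, regarded as a constant family. We show by
induction on $\alpha\le\gamma$ that $c_\pi\cut\alpha$ is related for all $\pi$.
For $\alpha=\gamma$ and the root position this is our assertion.

The case $0$ is trivial, and the limit case is (R3). Assume the claim for
$\alpha$. Take a new variable $w_{\pi'}$ for each position $\pi'$. Form the
finite term $P^n_\pi$ from $\lambda\bar z_\pi.(P|\pi)$ by putting
$w_{\pi'}\bar z_{\pi'}$ in place of the subterm at each position $\pi'$ lying
$n$ levels below $\pi$. If each $w_{\pi'}$ has the value $c_{\pi'}$ then
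$P^n_\pi$ has the value $c_\pi$, by natural continuity. If each $w_{\pi'}$ has
the value $\bot$, we get the values of the truncations of
$\lambda\bar z_\pi.(P|\pi)$ at the depths $n$, which increase to the natural
lub $c_\pi$.

Now give $w_{\pi'}$ the related family of values $c_{\pi'}\cut\alpha$. The
values of the terms $P^n_\pi$ then form an increasing sequence of related
families, all equal to $c_\pi$ below the rank $\alpha$, with the natural lub
$c_\pi$. By (R4), $c_\pi\cut(\alpha+1)$ is related.

(b) Show in the same way that $z\cut\alpha\in R$. At the successor step apply
(R4) to
\[
z^k=\IF x=0\THEN y^0\ELSE\cdots\ \IF x=k\THEN y^k\ELSE z\cut\alpha.\qedhere
\]
\end{proof}

\subsection{Examples of Ranked Relations}\label{sec:examples}

Call a condition on $x\in\Nb^I$ \emph{local} if, for some $\beta$, it depends
only on $x\cut\beta$ and on finitely many coordinates of rank $\beta$, and it
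holds whenever $x$ is $\bot$ at all indices of rank $\beta$.

\begin{lem}\label{lem:local}
A set defined by any collection of local conditions satisfies
{\rm(R2)--(R4)}.
\end{lem}

\begin{proof}
Consider one condition, with its $\beta$. Every cut at an ordinal $\le\beta$
satisfies it. If the cut in the conclusion is at an ordinal $>\beta$, then on
the relevant coordinates it agrees with $x$ in (R2), with $x\cut(\beta+1)$ in
(R3), and with $x^k$ for large $k$ in (R4).
\end{proof}

The following conditions are local.
\begin{enumerate}
\item[(A)] $x_i\sq x_j$, where $\rho(j)\le\rho(i)$.
\item[(B)] $x_i\uparrow x_j$.
\item[(C)] $\{j\mid x_i\uparrow x_j\}\in\FF$, where $\FF$ is a filter on $I$
containing $\{j\mid\rho(j)<\rho(i)\}$.
\item[(S)] If $x$ is defined on $A\cap C$ for some $C\in\FF$, then $x$ is
constant on some member of $\FF$. Here the ranks in $A\subseteq I$ have a
maximum $\beta$, attained at finitely many indices, the filter $\FF$ contains
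$\{j\mid\rho(j)\le\beta\}$, and each member of $\FF$ contains those finitely
many indices.
\end{enumerate}
Conditions (A)--(C) are preserved by all monotonic first order functions, so
they define ranked relations for every $\Sigma$.

For finite $I$ of height $1$, (S) is Sieber's condition \cite{Sie}: if $x$ is
defined on $A$ then it is constant on a given $B\supseteq A$. We therefore call
(S) a \emph{Sieber condition}. Such conditions define ranked relations for
$\Sigma=\emptyset$. Indeed, if the result of a strict function satisfies the
premise of (S) then so do its arguments, and so the result is constant on a
member of $\FF$. If the result of a conditional satisfies the premise then its
first argument is constant on a member of $\FF$. On this set the result
coincides with one of the branches, to which (S) applies.

\begin{exa}\label{ex:exists}
Let $I=\NN\cup\{\infty\}$, where the numbers have rank $0$ and $\infty$ has
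rank $1$. Define $R^0$ by the conditions
\[
x_i\uparrow x_j\ \text{ for all }i,j\in\NN,\qquad
x_\infty\uparrow x_j\ \text{ for all but finitely many }j.
\]
Let $f_\infty=\lambda a.\false$, and let $f_j$ be $\true$ at $j$ and $\bot$
elsewhere. If $x\in R^0$ then $x_j=j$ for at most one $j$, so $f$ is related.
The parallel existential quantifier is $\false$ at $f_\infty$ and $\true$ at
all $f_j$. Hence it does not preserve $R^0$, although it is a limit of
$\PCF^+$-definable elements.
\end{exa}

\section{Invariant Functionals are Definable}\label{sec:complete}

\subsection{Approximable Families}

Fix a model $E$ and a height $\gamma$, and take $\aleph_2$ variables of each
type. An \emph{assignment} gives each variable a value in $E$. Its
\emph{domain} is the set of variables with values $\ne\bot$. It is
\emph{finite} if its domain and all its values are finite. We write $t|X$ for
the assignment equal to $t$ on $X$ and to $\bot$ elsewhere.

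Let $T$ be the set of assignments with countable domains. We consider families
$m:T\times\gamma\to E_\sigma$, with $\rho(t,\alpha)=\alpha$, and write
$m_\alpha(t)$ for $m(t,\alpha)$. A set $X$ of variables is a \emph{support} of
$m$ if $m_\alpha(t)$ depends only on $\alpha$ and $t|X$. For a finite term $p$,
let $\sem p(t)$ be its value at $t$; we also regard $\sem p$ as a family
independent of $\alpha$.

A \emph{request} to $m_\alpha$ is a finite set of pairs $(t,a)$ with $a$ finite
and $a\sq m_\alpha(t)$. A term $q$ \emph{meets} it if $a\sq\sem q(t)$ for all
these pairs.

\begin{defi}
By recursion on $\alpha<\gamma$, let $p\ap_\alpha m$ mean that every request to
$m_\alpha$ is met by some finite term $q\succeq p$ such that
\[
\sem q\sq m_\alpha\quad\text{and}\quad q\ap_\beta m\ \text{ for all }
\beta<\alpha.
\]
We call such a $q$ an \emph{answer}. Let $G_\sigma$ consist of the families $m$
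of the type $\sigma$ which have a countable support and satisfy
$\Omega\ap_\alpha m$ for all $\alpha<\gamma$.
\end{defi}

Informally, we can go on extending one term to meet new requests for as long as
the ranks of the requests decrease. Note that $p\ap_\alpha m$ depends only on
$m\cut(\alpha+1)$, and that it implies $\Omega\ap_\alpha m$ and
$\sem p\sq m_\alpha$.

\begin{lem}\label{lem:G}\hfill
\begin{enumerate}[\rm(a)]
\item $\sem p\in G_\sigma$ for each finite term $p:\sigma$.
\item If $f\in G_{\sigma\to\tau}$ and $m\in G_\sigma$ then $fm\in G_\tau$.
\item If $m\in G_\tau$, and a family $f$ satisfies
$f_\alpha(t)e=m_\alpha(t[z:=e])$ for all $\alpha,t,e$, where $z:\sigma$ is a
variable, then $f\in G_{\sigma\to\tau}$.
\item $G_\iota$ is a ranked relation.
\item If $\Omega\ap_\alpha m$ and $a\sq m_\alpha(t)$ is finite, then there is a
finite assignment $t_1\sq t$ such that $a\sq m_\beta(t')$ whenever
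$\beta\le\alpha$ and $t_1\sq t'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Answer every request by $p$.

(b) We show by induction on $\alpha$ that $p\ap_\alpha f$ and $p'\ap_\alpha m$
imply $pp'\ap_\alpha fm$. For each pair $(t,a)$ of a request to $(fm)_\alpha$,
(F1) and natural continuity give finite $b\sq f_\alpha(t)$ and
$c\sq m_\alpha(t)$ with $a\sq bc$. Let $q\succeq p$ answer the pairs $(t,b)$,
and let $q'\succeq p'$ answer the pairs $(t,c)$. By the induction hypothesis,
$qq'$ answers the given request.

(c) A support of $m$ is a support of $f$. We show by induction that
$p\ap_\alpha m$ implies $\lambda z.p\ap_\alpha f$. Replace each pair $(t,a)$ of
a request to $f_\alpha$ by the pairs $(t[z:=e],ae)$ with $e\in S_a$, and let
$q\succeq p$ answer these. Then $\lambda z.q$ meets the given request by (F2),
lies below $f_\alpha$ by order extensionality, and is an answer by the
induction hypothesis.

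(d) (R1) follows from (a) and (b). If $m_\beta=\bot$ and $\Omega\ap_{\beta'}m$
for all $\beta'<\beta$, then $\Omega\ap_\beta m$, with the answer $\Omega$.
Therefore, for a cut $x\cut\alpha$ with a countable support, only the ranks
below $\alpha$ need to be checked. A countable union of countable supports is
countable, so (R2) and (R3) follow, and in (R4) it remains to check the rank
$\alpha$. A request to $x_\alpha$ is a request to some $x^k_\alpha$. Its answer
for $x^k$ is an answer for $x$, because $x^k\sq x$ and
$x^k\cut\alpha=x\cut\alpha$.

(e) Let $q$ answer the request $\{(t,a)\}$. Then $\sem q\sq m_\beta$ for all
$\beta\le\alpha$, and by natural continuity $a\sq\sem q(t_1)$ for some finite
$t_1\sq t$.
\end{proof}

\subsection{From Approximations to a Chain}

For an arbitrary function $F:E_{\sigma_1}\times\cdots\times E_{\sigma_r}\to\Nb$
and distinct variables $y_l:\sigma_l$, let $F[\bar y]$ be the family
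$(t,\alpha)\mapsto F(t(y_1),\ldots,t(y_r))$.

\begin{lem}\label{lem:extract}
If $F[\bar y]\in G_\iota$ for every countable height $\gamma$ then $F$ is given
by a definable element.
\end{lem}

\begin{proof}
Put $x=F[\bar y]$. The relation $p\ap_\alpha x$ is the same for all heights
$\gamma>\alpha$, so $\Omega\ap_\alpha x$ holds for every countable $\alpha$.
Enumerate all tuples of finite arguments of $F$ as $\bar d_0,\bar d_1,\ldots$.
Consider the tree of all finite sequences $p_0\preceq\cdots\preceq p_{n-1}$ of
closed finite terms such that, for each $l<n$,
\[
\sem{p_l}\bar a\sq F(\bar a)\ \text{ for all }\bar a,\qquad
\sem{p_l}\bar d_l=F(\bar d_l).
\]
This tree is countable. Suppose that it has no infinite branch. Then each node
$s$ has a countable ordinal $|s|=\sup\{|s'|+1\mid s'\text{ is a child of }s\}$.

For a finite term $p:\iota$, let $p^\circ$ be obtained by substituting $\Omega$
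for the free variables other than $\bar y$ and then abstracting $\bar y$. This
operation preserves $\preceq$. We claim that if $p\ap_\alpha x$, and a node $s$
is empty or ends with $p^\circ$, then $|s|>\alpha$. Let $s$ have the length
$n$, and let $t$ assign $\bar d_n$ to $\bar y$ and $\bot$ to the other
variables. Take an answer $q\succeq p$ to the request $\{(t,F(\bar d_n))\}$.
Appending $q^\circ$ to $s$ gives a child $s'$. By induction $|s'|>\beta$ for
all $\beta<\alpha$, so $|s|>|s'|\ge\alpha$, as claimed. Thus the ordinal of the
root exceeds every countable ordinal, which is impossible.

So there is an infinite branch. It is a chain, and its natural lub $F'$ lies
below $F$ and agrees with $F$ on finite arguments. If $F(\bar a)=n\in\NN$ then
Lemma~\ref{lem:G}~(e) gives finite $\bar d\sq\bar a$ with $F(\bar d)=n$. Hence
$F'\bar a=n$ too.
\end{proof}

\subsection{Approximable Families Form a Logical Relation}

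If $E$ has finite elements which are not named, we must change the index set so
that they are available at every index. Choose an assignment $t^*$ which takes
each unnamed finite element as its value at $\aleph_2$ variables and is $\bot$
at all remaining variables. Let $T^*$ be the set of assignments which differ
from $t^*$ at countably many variables. For a family $m$ on $T\times\gamma$
with a countable support $X$ put
\[
m^*(t,\alpha)=m(t|X,\alpha)\qquad(t\in T^*).
\]
This does not depend on $X$. Any values on a countable set of variables extend
to a member of $T^*$. So $m\mapsto m^*$ is an order isomorphism between the
countably supported families on $T\times\gamma$ and those on
$T^*\times\gamma$. It commutes with application, cuts and lubs of sequences.
Hence the image $G_\iota^*$ of $G_\iota$ is a ranked relation. If all finite
elements are named then $T^*=T$ and $m^*=m$.

\begin{lem}\label{lem:logical}
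For $R=G_\iota^*$ we have $R_\sigma=G_\sigma^*$ at every type.
\end{lem}

\begin{proof}
Assume this for $\sigma$ and $\tau$. Lemma~\ref{lem:G}~(b) gives
$G^*_{\sigma\to\tau}\subseteq R_{\sigma\to\tau}$. Conversely, let
$f\in R_{\sigma\to\tau}$. We first show that, for each finite $e\in E_\sigma$,
the family $fe$ has a countable support. If $e$ is named then its constant
family is related, and so $fe\in G_\tau^*$.

Let $e$ be unnamed, and suppose that $fe$ has no countable support. By
recursion on $\xi<\omega_1$ choose $t_\xi,t'_\xi\in T^*$ and $\alpha_\xi$ with
\[
f(t_\xi,\alpha_\xi)e\ne f(t'_\xi,\alpha_\xi)e
\]
such that the countable sets $\Delta_\xi$ on which $t_\xi$ and $t'_\xi$ differ
are pairwise disjoint. This is possible because $\bigcup_{\eta<\xi}\Delta_\eta$
is not a support. All these assignments together differ from $t^*$ at no more
than $\aleph_1$ variables. So they all give the value $e$ to some variable $z$.
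Then each support of $f\sem z^*$ meets every $\Delta_\xi$. But
$f\sem z^*\in R_\tau=G_\tau^*$ has a countable support, a contradiction.

By (F1) and natural continuity, the union of these supports over all finite $e$
is a countable support of $f$. Thus $f=g^*$ for a countably supported family
$g$ on $T\times\gamma$. Take a variable $z:\sigma$ outside a countable support
of $g$, and put $m=g\sem z$. Then $m^*=f\sem z^*\in R_\tau$, so $m\in G_\tau$.
Since $m_\alpha(t[z:=e])=g_\alpha(t)e$ for all $e$, Lemma~\ref{lem:G}~(c) gives
$g\in G_{\sigma\to\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(b) One direction is Lemma~\ref{lem:sound}. Let $F$ preserve every ranked
relation. For each $\gamma$ the families $\sem{y_l}^*$ are related under
$G_\iota^*$, by Lemma~\ref{lem:logical}. Hence $F[\bar y]^*\in G_\iota^*$, and
Lemma~\ref{lem:extract} applies.

(a) Assume that $\bH$ and $\bM$, and so their relations, coincide at $\sigma$,
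$\tau$ and their subtypes. All elements of $\bM$ are definable, so
$\bM_{\sigma\to\tau}\subseteq\bH_{\sigma\to\tau}$ by Lemma~\ref{lem:sound}. If
$f\in\bH_{\sigma\to\tau}$ then the function $(a,\bar b)\mapsto f(a)\bar b$ with
values in $\Nb$ preserves every ranked relation. So $f\in\bM_{\sigma\to\tau}$
by (b) for $E=\bM$.
\end{proof}

\section{Explicit Relations for $\PCF$ and $\PCF^+$}\label{sec:explicit}

Ranked relations were defined by closure properties. For the two main languages
we can use the conditions of Section~\ref{sec:examples} instead. In both models
considered here all finite elements are named, so $T^*=T$.

\subsection{The Case of $\PCF$}

\begin{thm}\label{th:sieber}
Definition~\ref{def:H} gives $\bQ$ if only the relations defined by sets of
Sieber conditions are used in it.
\end{thm}

\begin{proof}
Let $\Sigma=\emptyset$ and $E=\bQ$. By the proof of Theorem~\ref{th:main}, it
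suffices to show that $G_\iota$ is defined by Sieber conditions. Let $x$
satisfy each Sieber condition which holds for all members of $G_\iota$. We
prove $x\cut\alpha\in G_\iota$ by induction on $\alpha\le\gamma$. Only the
successor step needs an argument, so assume $x\cut\alpha\in G_\iota$.

\emph{Step 1: $\Omega\ap_\alpha x$.}
A request to $x_\alpha$ amounts to a finite set $A_0$ of indices of rank
$\alpha$ at which $x$ is defined. If $A_0$ is empty then $\Omega$ is an answer.
Otherwise let $J$ be the set of indices of rank $\le\alpha$, and let $B$ be the
set where $x\cut\alpha$ is defined. Call $C\subseteq J$ \emph{good} if some
$y\in G_\iota$ satisfies
\[
y\sq x\ \text{ on }C,\qquad y=x\ \text{ on }(A_0\cup B)\cap C,
\]
and \emph{bad} otherwise. If $J$ is good, with the witness $y$, then
$y\cut\alpha=x\cut\alpha$, and an answer to our request for $y$ is an answer
for $x$. Suppose that $J$ is bad.

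Each set disjoint from $A_0$ is good, with the witness $x\cut\alpha$. Call the
sets $J\cap y^{-1}(n)$, for $y\in G_\iota$ and $n\in\NN$, \emph{cells}. By
(R1), $J$ is a cell and cells are closed under finite intersections. By Zorn's
Lemma there is a maximal collection $\CC$ of bad cells which contains $J$ and
is closed under finite intersections. Let $\FF$ be the filter generated by
$\CC$, and put $A_1=A_0\cap\bigcap\CC$. As $A_0$ is finite, some member of
$\CC$ meets $A_0$ exactly in $A_1$, and so $A_1\ne\emptyset$. Thus
$A=A_1\cup B$ and $\FF$ determine a Sieber condition.

We check that each $y\in G_\iota$ satisfies it. Let $y$ be defined on
$A\cap C_0$, where we may take $C_0\in\CC$ with $A_0\cap C_0=A_1$. Suppose that
for each of the finitely many values $n$ of $y$ on $A_1$ there is $C^n\in\CC$
with $C^n\cap y^{-1}(n)$ good. Let $C\in\CC$ be the intersection of $C_0$ and
these $C^n$. Then $C\cap y^{-1}(n)$ is good for \emph{every} $n\in\NN$, since
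for the other $n$ it is disjoint from $A_0$. If $y^n$ are the witnesses then
$\case{y}{n\Rightarrow y^n}$ shows that $C$ is good, by
Lemma~\ref{lem:sound}~(b). This is impossible. Hence, for some $n$, all sets
$C\cap y^{-1}(n)$ with $C\in\CC$ are bad. By maximality
$J\cap y^{-1}(n)\in\CC$, so $y$ is constant on a member of $\FF$.

Therefore $x$ satisfies this condition too. It is defined on $A$, so it is
constant on some $C\in\CC$. A constant family then shows that $C$ is good, a
contradiction.

\emph{Step 2: $x_\alpha$ has a countable support.}
Call a finite assignment $t$ \emph{critical} if $x_\alpha(t)\ne\bot$, but
$x_\alpha(t|X)=\bot$ for each proper subset $X$ of its domain. By Step~1 and
Lemma~\ref{lem:G}~(e), $x_\alpha$ is monotonic, and each assignment at which it
is defined lies above a critical one. So the union of the domains of the
critical assignments is a support.

Suppose that this union is uncountable. By the $\Delta$-system Lemma and (F1),
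there are critical $t$ and $t'$ with different domains which agree on the
intersection $X$ of these domains. By Step~1 some $\sem q\sq x_\alpha$ is
defined at both. Let $\varphi(a,b)$ be the value of $q$ when a variable $z$ has
the value $t(z)$ for $z\in X$, the value $(a;t(z))$ on the rest of the domain
of $t$, the value $(b;t'(z))$ on the rest of the domain of $t'$, and $\bot$
elsewhere. This function is named, and $\varphi(0,\bot)$ and $\varphi(\bot,0)$
are defined. It preserves the Sieber condition ``if the first two of three
coordinates are defined then all three are equal''. Hence $\varphi(\bot,\bot)$
is defined, and so is $x_\alpha(t|X)$. Then one of $t,t'$ is not critical, a
contradiction.

The two steps give $x\cut(\alpha+1)\in G_\iota$.
\end{proof}

\subsection{The Case of $\PCF^+$}

\begin{thm}\label{th:plus}
An element of $\bD$ is definable in $\PCF^+$ from a function of the type
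$\iota\to\iota$ if, and only if, it is invariant under all relations on
countable index sets which are defined by conditions of the forms {\rm(A)}
and~{\rm(C)}.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:sound}. For sufficiency let $\Sigma=\{\pif\}$ and
$E=\bD$, and fix $\gamma$. Order $T\times\gamma$ by letting
$(t,\alpha)\le(t',\beta)$ if $t\sq t'$ and $\beta\le\alpha$. The members of
$G_\sigma$ are monotonic for this order, by Lemma~\ref{lem:G}~(e).

Fix a countable set $V$ containing infinitely many variables of each type, and
let $X$ range over its finite subsets. Let $J_X$ consist of the indices
$(t,\alpha)$ with $t$ finite and its domain contained in $X$. The set
$J=\bigcup_XJ_X$ is countable. Let $K_\sigma$ consist of the monotonic families
$m:J\to\bD_\sigma$ such that, for each $X$, some member of $G_\sigma$ lies
above $m$ on $J_X$.

\emph{Step 1: $K_{\sigma\to\tau}$ consists of the families taking $K_\sigma$
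into $K_\tau$.}
One inclusion follows from Lemma~\ref{lem:G}~(b). Let $f$ take $K_\sigma$ into
$K_\tau$. Applying $f$ to constant finite families shows that it is monotonic.
Given $X$, take $z:\sigma$ in $V\setminus X$, and take $m\in G_\tau$ lying
above $f\sem z$ on $J_{X\cup\{z\}}$. By Lemma~\ref{lem:G}~(e) the map
$e\mapsto m_\alpha(t[z:=e])$ is continuous, so it is an element $g_\alpha(t)$
of $\bD_{\sigma\to\tau}$. By Lemma~\ref{lem:G}~(c), $g\in G_{\sigma\to\tau}$.
For $(t,\alpha)\in J_X$ and finite $e$ we have
\[
f(t,\alpha)e\sq f(t[z:=e],\alpha)e\sq g_\alpha(t)e.
\]
Hence $g$ lies above $f$ on $J_X$.

\emph{Step 2: $K_\iota$ is defined by conditions {\rm(A)} and {\rm(C)}.}
Take (A) for all $i\le j$ in $J$. For each $X$ and each $i\in J_X$ of positive
rank, take (C) with the filter generated by the sets
\[
N(y)=\{j\in J_X\mid\rho(j)<\rho(i)\text{ and }y_j\uparrow y_i\},\qquad
y\in G_\iota.
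\]
The members of $K_\iota$ clearly satisfy these conditions. Conversely, let $x$
satisfy them, and fix $X$. Define $\hat x$ on $T\times\gamma$ by
\[
\hat x_k=\bigsqcup\{x_j\mid j\in J_X,\ j\le k\}.
\]
This lub exists by (A), since these $j$ form a directed set, and $\hat x=x$ on
$J_X$. It suffices to prove $\hat x\in G_\iota$. We show
$\hat x\cut\alpha\in G_\iota$ by induction, and again consider only the
successor step.

List as $i_0,i_1,\ldots$ the indices of rank $\alpha$ in $J_X$ at which $x$ is
defined, and write $i_l=(t_l,\alpha)$ and $n_l=x_{i_l}$. Let $z^l$ agree with
$\hat x$ at the ranks $<\alpha$ and at all indices above one of
$i_0,\ldots,i_{l-1}$, and let it be $\bot$ elsewhere. These families increase
from $z^0=\hat x\cut\alpha$ to the lub $\hat x\cut(\alpha+1)$. By (R4), we need
only derive $z^{l+1}\in G_\iota$ from $z^l\in G_\iota$. Consider the following
finitely many tests, all belonging to $G_\iota$.
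\begin{enumerate}[(i)]
\item The test which is $\true$ at the indices $\ge i_l$ and $\bot$ elsewhere.
It is the cut at $\alpha+1$ of the value of a finite term.
\item For each $l'<l$ with $n_{l'}\ne n_l$, the test which is $\true$ at the
assignments above $t_l$, $\false$ at those above $t_{l'}$, and $\bot$
elsewhere. By (A), $t_l$ and $t_{l'}$ have no common upper bound. So this test
is given by a finite, and hence named, element of $\bD$.
\item If $\alpha>0$, take $y^1,\ldots,y^r\in G_\iota$ such that
$x_j\uparrow n_l$ on $N(y^1)\cap\cdots\cap N(y^r)$, by (C) at $i_l$. For each
$s$ with $y^s_{i_l}=c\in\NN$ take the test $y^s=c$.
\end{enumerate}
All tests are $\true$ at the indices $\ge i_l$, by monotonicity. If $z^l_k$
conflicts with $n_l$ then some test is $\false$ at $k$. Indeed, for
$\rho(k)=\alpha$ it is a test from (ii). For $\rho(k)<\alpha$ there is $j\le k$
in $J_X$, of the same rank as $k$, with $x_j$ in conflict with $n_l$. Then
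$j\notin N(y^s)$ for some $s$, and the corresponding test from (iii) is
$\false$ at $j$ and so at $k$.

Let $y\in G_\iota$ be the parallel conjunction of all the tests, formed with
$\pif(a,b,\false)$. It is $\true$ exactly at the indices $\ge i_l$, and
$\false$ wherever $z^l$ conflicts with $n_l$. Therefore
$z^{l+1}=\pif(y,n_l,z^l)\in G_\iota$.

\emph{Step 3.}
Let $F\in\bD$ be invariant under $K_\iota$, and take $\bar y$ from $V$. By
Step~1, the restriction $x$ of $F[\bar y]$ to $J$ belongs to $K_\iota$. For
$X=\{\bar y\}$, the continuity of $F$ gives $\hat x=F[\bar y]$, so
$F[\bar y]\in G_\iota$ by Step~2. As $\gamma$ was arbitrary,
Lemma~\ref{lem:extract} applies.
\end{proof}

\section{All Countable Ordinals are Needed}\label{sec:strict}

Let $\theta=(\iota,\iota,\iota\to\iota)$, and let $\Sigma$ and the model $E$ be
arbitrary.

\begin{thm}\label{th:strict}
For each countable $\gamma\ge1$ there is a function $F:E_\theta\to\Nb$, the
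pointwise lub of an increasing sequence of definable elements, which preserves
all ranked relations of height $\le\gamma$ but does not preserve some ranked
relation of height $\gamma+1$.
\end{thm}

\begin{cor}
No countable bound on the heights can be imposed in Definition~\ref{def:H}.
Moreover, let $\bM^{(\gamma)}$ consist of the elements of $\dM$ invariant under
all ranked relations of height $\le\gamma$. These are fully abstract models,
\[
\dM=\bM^{(1)}\supsetneq\bM^{(2)}\supsetneq\cdots\supsetneq
\bM^{(\gamma)}\supsetneq\cdots,\qquad
\bigcap_{1\le\gamma<\omega_1}\bM^{(\gamma)}=\bM,
\]
and the inclusions are strict at the type $\theta\to\iota$ of level~$2$.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{th:strict} for $E=\bM$, and strictness is
that theorem for $E=\dM$. Each $\bM^{(\gamma)}$ is closed under application and
lies between $\bM$ and $\dM$, so it is a fully abstract model. Relations of
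height $1$ are closed under increasing sequences, which gives $\bM^{(1)}=\dM$.
The intersection is $\bM$ by Theorem~\ref{th:main}~(b).
\end{proof}

\subsection{Construction of the Functional}

Form a well-founded tree of strings $w\in\NN^*$, with an ordinal $o(w)$ at each
node. The root $\Lambda$ has $o(\Lambda)=\gamma$. A node with $o(w)=0$ is a
leaf. Any other node has the children $wd$, for all \emph{digits} $d\in\NN$,
with $o(w0)\le o(w1)\le\cdots<o(w)$, chosen so that each ordinal below $o(w)$
is $\le o(wd)$ for some $d$.

The argument $h:\theta$ will describe a path through this tree, and $F(h)$ will
be its first digit. Small digits can be read from $h$ directly, but to read a
large digit one has to know the next one.

We regard $h$ as the list of its binary \emph{slices} $h0,h1,\ldots$. For each
node $v\ne\Lambda$ and each $e\in\NN$ choose slices $g_v$ and $r_{v,e}$, all
with different numbers. A \emph{test} is a definable functional of $h$ with the
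values $2$ (\emph{success}) and $\bot$. Tests are closed under conjunction. For
disjunction we let $h$ give advice. Put $\mathrm{sel}_{v,e}(a,b)=2$ if
\[
r_{v,e}(0,0)=0,\qquad r_{v,e}(1,1)=1,\qquad r_{v,e}(a,b)=2,
\]
and $\mathrm{sel}_{v,e}(a,b)=\bot$ otherwise. For tests $B_0,B_1,\ldots$ define
the test
\[
\mathrm{OR}_v(B_0,B_1,\ldots)=\bigsqcup_k
\mathrm{sel}_{v,0}(B_0,\mathrm{sel}_{v,1}(B_1,\ldots
\mathrm{sel}_{v,k}(B_k,\bot)\ldots)).
\]
By monotonicity $\mathrm{sel}_{v,e}(\bot,\bot)=\bot$. So if this test succeeds
then some $B_e$ succeeds. Write
\[
P_K(g,z)=g(0,g(2,\ldots g(2K,z)\ldots)).
\]
For $v=wd$ define, by recursion on $o(v)$, a test $U_v$ which succeeds iff
\begin{enumerate}[(U1)]
\item $g_v(\bot,0)=0$;
\item for each $n<d$ we have $P_d(g_{wn},\bot)=1$, and $g_{wn}(2i,1)=1$ for all
$i\le d$;
\item if $v$ is not a leaf then $\mathrm{OR}_v(B_0,B_1,\ldots)$ succeeds, where
$B_e$ tests that $U_{ve}$ succeeds and that $g_{wn}(2e+1,\bot)=1$ for all
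$n<d$.
\end{enumerate}
For $n<d$ the tests $U_{wn}$ and $U_{wd}$ cannot both succeed, because (U1) for
$wn$ gives $P_d(g_{wn},0)=0$, contrary to (U2) for $wd$. For a node $w$ which
is not a leaf, put $F_w(h)=d$ if $U_{wd}$ succeeds, and $F_w(h)=\bot$ if there
is no such $d$. Let $F=F_\Lambda$.

\subsection{Preservation of Relations of Height $\le\gamma$}

Let $L_{w,K}(h,N)$ be the definable functional which evaluates
\[
b_n=P_K(g_{wn},g_{wn}(N,0))\qquad\text{for }n=0,1,\ldots,
\]
goes on when $b_n=1$, and outputs $n$ when $b_n=0$. If $F_w(h)=d$ then
\begin{equation}\label{eq:L}
L_{w,K}(h,N)=d\quad\text{if $d\le K$, or if $wd$ is not a leaf and }
N=2F_{wd}(h)+1.
\end{equation}
Indeed, $b_d=0$ by (U1). Let $n<d$. In the first case $b_n=1$ by the first
equation of (U2). In the second case, with $d>K$, (U3) gives $g_{wn}(N,0)=1$,
and then $b_n=1$ by the other equations of (U2).

Let $Y_{w,d}(h)$ be $d$ if $U_{wd}$ succeeds and $\bot$ otherwise. Computing
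$d=L_{\Lambda,K}(h,\bot)$, checking that $d\le K$, and returning
$Y_{\Lambda,d}(h)$ defines the restriction of $F$ to the values $\le K$. So $F$
is the pointwise lub of an increasing sequence of definable elements.

Now let $R$ be a ranked relation and $h\in R_\theta$. We show by induction on
$\alpha$ that
\[
F_w(h)\cut\alpha\in R\quad\text{whenever $w$ is not a leaf and }
o(w)\ge\alpha.
\]
For $w=\Lambda$ and $\alpha=\gamma$ this shows that $F$ preserves $R$ if its
height is $\le\gamma$. The cases of $0$ and of limit ordinals are immediate.
Let $o(w)\ge\alpha+1$, and choose $K_0$ with $o(wd)\ge\alpha$ for all $d>K_0$.
If $\alpha=0$ put $N=\bot$. Otherwise put
$N=\case{F_w(h)\cut\alpha}{d\Rightarrow N^d}$, where $N^d=\bot$ for $d\le K_0$
and $N^d=2(F_{wd}(h)\cut\alpha)+1$ for $d>K_0$. By the induction hypothesis and
Lemma~\ref{lem:sound}, $N\in R$. For $K\ge K_0$ let
\[
x^K=\case{L_{w,K}(h,N)}{d\Rightarrow y^{K,d}},\qquad
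y^{K,d}=\begin{cases}Y_{w,d}(h)&\text{if }d\le K,\\
Y_{w,d}(h)\cut\alpha&\text{if }d>K.\end{cases}
\]
Again $x^K\in R$. By \eqref{eq:L}, $x^K$ equals $F_w(h)$ at the ranks
$<\alpha$. At the other ranks it is the restriction of $F_w(h)$ to the values
$\le K$. Hence (R4) gives $F_w(h)\cut(\alpha+1)\in R$.

\subsection{A Relation of Height $\gamma+1$ Which is Not Preserved}

A \emph{coloured string} is a string $(d_1,j_1)\cdots(d_l,j_l)$ of digits $d_k$
with \emph{colours} $j_k\le d_k$. Let $\Pi_w$ consist of those whose digits
spell $w$, and $S_w$ of those whose digits lead from $w$ to a leaf. For a leaf
$w$, the set $S_w$ contains just the empty string.

Define \emph{large} subsets $B\subseteq S_w$ by recursion on $o(w)$. For a
leaf, large means non-empty. Otherwise $B$ is large if for every $k$ there is
$d$ such that $B_{d,j}=\{s'\mid(d,j)s'\in B\}$ is large in $S_{wd}$ for at
least $k$ colours $j$. The other sets are \emph{small}. By induction and the
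pigeonhole principle, $S_w$ is large and the small sets form an ideal. If $w$
is not a leaf then any set with bounded first digits is small, since $j\le d$.

\emph{The relation.}
Let $I=S_\Lambda\times(\gamma+1)$, ranked by the second component. For
$s\in S_w$ put $o_w(s)=o(wd)$ if $s$ begins with the digit $d$, and $o_w(s)=0$
if $w$ is a leaf. Let $R$ consist of the families $x$ such that
\begin{enumerate}[(i)]
\item $x(s,\alpha)\sq x(s,\beta)$ whenever $\beta\le\alpha$;
\item for each node $w$, all $\pi,\pi'\in\Pi_w$ and each $u\in S_w$, the set of
those $s\in S_w$ for which $x(\pi's,o_w(s))$ conflicts with $x(\pi u,o(w))$ is
small.
\end{enumerate}
Here (i) has the form (A), and (ii) has the form (B) for leaves and (C) for
other nodes. So $R$ is ranked. Combining (i) and (ii), for $x\in R$ we get
\begin{equation}\label{eq:small}
\{s\in S_w\mid x(\pi's,o(w))\text{ conflicts with }x(\pi u,o(w))\}
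\text{ is small.}
\end{equation}

\emph{The arguments.}
A finite table will stand for the least monotonic function with the listed
values. Put
\begin{align*}
\mathrm{left}&=\{(0,0)\mapsto0,\ (1,1)\mapsto1,\ (2,\bot)\mapsto2\},\\
\mathrm{right}&=\{(0,0)\mapsto0,\ (1,1)\mapsto1,\ (\bot,2)\mapsto2\}.
\end{align*}
For $s\in S_\Lambda$ define $h_s:\theta$, strict in its first argument, as
follows. For each decomposition $s=\pi(d,j)s'$ with $\pi\in\Pi_w$, let $e$ be
the first digit of $s'$, and put
\begin{align*}
g_{wd}&=\{(\bot,0)\mapsto0\},\\
g_{wn}&=\{(2i,1)\mapsto1\ (i\le d),\ (2j,\bot)\mapsto1,\
(2e+1,\bot)\mapsto1\}\quad\text{for }n<d,\\
r_{wd,e}&=\mathrm{left},\qquad r_{wd,e'}=\mathrm{right}\quad\text{for }e'<e.
\end{align*}
If $s'$ is empty, omit everything involving $e$. All other slices are $\bot$.
Each of these finitely many tables can be evaluated sequentially, so $h_s$ is
named. Going back from the leaf, we see that $U_v$ succeeds on $h_s$ for every
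node $v\ne\Lambda$ on the path of $s$; in (U3) the advice selects $B_e$. Thus
$F(h_s)$ is the first digit of $s$.

Put $h(s,\alpha)=h_s$. The family $F(h)$ violates \eqref{eq:small} at the root.
To finish the proof of Theorem~\ref{th:strict} it remains to show the
following.

\begin{lem}
$h\in R_\theta$.
\end{lem}

\begin{proof}
Let $c,x,z\in R$ and $y=hcxz$. Condition (i) holds for $y$ by monotonicity.
Suppose that (ii) fails for some $w,\pi,\pi',u$. Write $i=(\pi u,o(w))$ and
$i_s=(\pi's,o_w(s))$, so that $y$ has conflicting values at $i$ and $i_s$ for
all $s$ in a large set $B$. Removing small sets, we may assume that each of
$c,x,z$ has compatible values at $i$ and $i_s$ for all $s\in B$. If $w$ is not
a leaf, we may also assume that the first digits in $B$ exceed the first digit
$n$ of $u$.

By strictness, $c$ selects the same slice at $i$ and at all $i_s$, $s\in B$.
This is not an advice slice $r_{v,e}$, because left and right lie below one
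monotonic function and so take compatible arguments to compatible values. So it
is some $g_v$, having the value $0$ on one of the two paths and $1$ on the
other. Then $v$ lies on one path and is a smaller sibling of a node on the
other. This forces $w$ not to be a leaf, and $v=wn$.

Therefore $z$ is $0$ at $i$, and so it is not $1$ at any $i_s$, $s\in B$. Since
$y$ is defined at $i_s$, the table for $g_{wn}$ shows that, for
$s=(d,j)s'\in B$,
\[
x(\pi'(d,j)s',o(wd))\text{ is $2j$, or is $2e+1$ with $e$ the first digit of }
s'.
\]
One of the two alternatives holds on a large set $B'\subseteq B$. If it is the
first, take $d$ and $j\ne j'$ with $B'_{d,j}$ and $B'_{d,j'}$ large. The values
$2j$ and $2j'$ contradict \eqref{eq:small} at the node $wd$. If it is the
second, take a large $B'_{d,j}$ and one of its members $u'$. The members of
$B'_{d,j}$ whose first digit differs from that of $u'$ still form a large set,
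and this again contradicts \eqref{eq:small} at $wd$.
\end{proof}

\section{Domain Theoretic Properties of $\bM$}\label{sec:dom}

We now consider the ordinary notions, which refer to \emph{all} existing
directed lubs. To avoid confusion, we say \emph{compact} for ``finite in the
ordinary sense''. A monotonic $f:\Nb^r\to\Nb$ is \emph{stable} if
$f(\bar a\sqcap\bar b)=f(\bar a)\sqcap f(\bar b)$ for all coordinatewise
compatible $\bar a,\bar b$. Let $\kappa=((\iota,\iota\to\iota)\to\iota)$.

\begin{thm}\label{th:dom}\hfill
\begin{enumerate}[\rm(a)]
\item For every $\Sigma$, some increasing sequence of elements named in pure
$\PCF$ has no upper bound in $\bM_\kappa$.
\item If all members of $\Sigma$ are stable then $\bM_\kappa$ has a directed
lub which is not natural and a finite element which is not compact, and
application in $\bM$ is not continuous.
\item If some member of $\Sigma$ is not stable then each $\bM_\sigma$ is a
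lower subset of $\dM_\sigma$. Every bounded subset of $\bM_\sigma$ has a lub,
all existing directed lubs are natural, application is continuous, and
$\bM_\sigma$ is $\omega$-algebraic, its compact elements being the finite ones.
\end{enumerate}
\end{thm}

For $\Sigma=\emptyset$, the incompleteness at the type $\kappa$ and the
existence of non-natural lubs and of non-compact finite elements were shown in
\cite{NS}. For $\bW$, incompleteness at level~2 is in
\cite[Section~8.2]{Saz07}.

\begin{proof}
(a) Write $C_k(g,z)=g(0,g(1,\ldots g(k,z)\ldots))$ and put
\[
F_k(g)=\begin{cases}0&\text{if }g(\bot,0)=0,\\
1&\text{if }C_k(g,\bot)=1,\\ \bot&\text{otherwise.}\end{cases}
\]
In the first two cases $C_k(g,0)$ is $0$ and $1$, respectively. So they exclude
each other, and $F_k$ is named: compute $C_k(g,0)$ and then check the
corresponding case. The sequence $(F_k)$ is increasing. Let
\[
g_\infty=\{(\bot,0)\mapsto0\},\qquad
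g_j=\{(i,1)\mapsto1\ (i<j),\ (j,\bot)\mapsto1\}.
\]
This family is related under the relation $R^0$ of Example~\ref{ex:exists}.
Indeed, let $x,z\in R^0$. The values $g_j(x_j,z_j)$ are $1$ or $\bot$. If
$g_\infty(x_\infty,z_\infty)$ is defined then $z_\infty=0$, so $z_j\ne1$ for
almost all $j$. For these $j$ the value $g_j(x_j,z_j)$ is defined only if
$x_j=j$, which happens at most once. Any upper bound of all $F_k$ is $0$ at
$g_\infty$ and $1$ at every $g_j$. By Lemma~\ref{lem:sound} there is no such
element in $\bM$.

(b) Let $Z_k(g)=(F_k(g);0)$. Add to $R^0$ an index $*$ of rank $1$ and the
condition
\[
x_*=x_j\sqcap x_\infty\ \text{ for all but finitely many }j.
\]
It is local, and together with the conditions of $R^0$ it is preserved by
stable functions. All basic functions are now stable, so we get a ranked
relation. The family $g$, extended by $g_*=\bot$, is still related, since $g_j$
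and $g_\infty$ have no common defined value. An upper bound $H\in\bM_\kappa$ of
all $Z_k$ is $0$ at $g_\infty$ and at every $g_j$, and so $H\bot=0$ by
invariance. Thus the finite element $\lambda g.0$ is the only upper bound, and
hence the lub, of the increasing sequence $(Z_k)$. But $Z_k\bot=\bot$ for all
$k$. So this lub is not natural, $\lambda g.0$ is not compact, and
$\lambda H.H\bot$ is not continuous.

(c) We first recall why a non-stable $f$ defines the parallel convergence test.
Take compatible $\bar a,\bar b$ with $f(\bar a)=f(\bar b)\ne\bot$ and
$f(\bar a\sqcap\bar b)=\bot$. Let $c_l(x,y)$ be $a_l$ if $a_l=b_l$, be
$(x;a_l)$ if only $a_l$ is defined, and be $(y;b_l)$ if only $b_l$ is defined.
Then $x\|y=(f(\bar c(x,y));0)$ is defined iff $x$ or $y$ is defined.

Let $F\sq H$ with $F\in\dM_\sigma$ and $H\in\bM_\sigma$; we may assume
$F\ne\bot$. Enumerate as $\bar d_0,\bar d_1,\ldots$ the tuples of finite
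arguments at which $F$ is defined, with repetitions if necessary. By (F2), and
since finite elements are named, there is a finite term $B_k(\bar x)$ which is
defined iff $\bar d_k\sq\bar x$. The definable functional
\[
B(\bar x)=\bigsqcup_k
B_0(\bar x)\|(B_1(\bar x)\|\cdots(B_k(\bar x)\|\bot)\cdots)
\]
is defined exactly where $F$ is. Hence
$F=\lambda\bar x.(B(\bar x);H\bar x)$ belongs to $\bM_\sigma$.

So $\bM_\sigma$ is a lower set. A bounded subset of it has a lub in
$\dM_\sigma$, which lies below the bound and therefore belongs to $\bM_\sigma$.
Consequently all lubs existing in $\bM_\sigma$ are lubs in $\dM_\sigma$, and
the directed ones are natural. The ordinary and the natural notions then
coincide, and the remaining assertions follow from natural continuity and (F1).
\end{proof}

Since $\pif$ is not stable, $\bW$ is a continuous, $\omega$-algebraic and
bounded complete $\lambda$-model which is not directed complete.

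\section{Conclusion}\label{sec:concl}

The universal fully abstract models for $\PCF$, for $\PCF^+$ and for all other
finite first order extensions have been defined by induction on types, using
only relations on the basic domain. Weakening closure under chains to
(R2)--(R4) keeps all recursive definitions and excludes all undefinable limits,
and every countable rank is needed for this.

Some questions remain. The relations used here for pure $\PCF$ have uncountable
index sets, and we do not know whether countable ones suffice, as they do in
Theorem~\ref{th:plus}. We have not determined the least sufficient height at
those types of level~2 whose arguments are at most binary. Finally, every
function of the type $\iota\to\iota$ preserves all ranked relations, so
definability \emph{without} an oracle would require a different class of
relations.

\end{document}
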